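\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The homogeneously adequate diagrams of a knot]{Separability, line fields and the homogeneously adequate diagrams of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each state of a knot diagram determines a signed ribbon graph. The diagram is homogeneously adequate if one of these graphs has no loops and has edges of only one sign in each block. Reduced alternating, positive, homogeneous and semi-adequate diagrams are all of this kind. Ozawa posed the problem of showing that a knot has only finitely many homogeneously adequate diagrams without nugatory crossings. We solve this problem, and deduce that there is an algorithm to decide whether a knot has such a diagram. The proof separates the ribbon graph into plane graphs, and uses them to construct a line field that limits the Euler characteristic of the state surface.
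\end{abstract}

\maketitle

\section{Overview}

\subsection{Introduction and motivation}

By the theorem of Kauffman, Murasugi and Thistlethwaite, a reduced alternating diagram of a knot $K$ has the least possible number of crossings. This has three consequences.
\begin{enumerate}
\item[(A1)] The first Betti numbers of the checkerboard surfaces of the reduced alternating diagrams of $K$ are bounded.
\item[(A2)] $K$ has finitely many reduced alternating diagrams.
\item[(A3)] One can decide whether $K$ is alternating.
\end{enumerate}

Alternating diagrams have two classical generalizations: Cromwell's homogeneous diagrams \cite{Cr}, and the semi-adequate diagrams of Lickorish and Thistlethwaite (see \cite{Th}). Ozawa \cite{Oz} unified them. A state $\sigma$ of a diagram $D$ determines a signed ribbon graph, and $D$ is \emph{homogeneously adequate} if, for some $\sigma$, this graph has no loops and each of its blocks has edges of one sign. Ozawa proved that the state surface of $\sigma$ is then essential, and Futer, Kalfagianni and Purcell \cite{FKP} related such surfaces to the geometry of the knot complement. We ask whether (A1)--(A3) survive in this class.
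\begin{enumerate}
\item[(Q1)] Are the first Betti numbers of the homogeneously adequate state surfaces of a given knot bounded?
\item[(Q2)] Does a knot have only finitely many reduced homogeneously adequate diagrams?
\item[(Q3)] Can one decide whether a knot has a homogeneously adequate diagram?
\end{enumerate}

Question (Q2) is Problem 3 of \cite[Section 5]{Oz}. Adequate diagrams minimize crossing number \cite{Th}, so for them the answer is yes. The closest earlier result that we know of is Stoimenow's answer for semi-adequate diagrams \cite{St}, which is recorded as a partial solution in the addendum to \cite{Oz}. It uses link polynomials, and concerns states in which all of the signs agree. For the Seifert state, (Q1) holds because the surface has minimal genus \cite{Cr}. A general state has blocks of both signs and a non-orientable surface, and is covered by neither result.

It is not enough to know that the surfaces are essential. Parris \cite{Pa} found pretzel knots with essential checkerboard surfaces of unbounded genus (see also \cite{MSS}). These arise by repeatedly adding a closed surface to a spanning surface. Our main task is to show that homogeneity prevents this.

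\subsection{Overview of results}

The answer to all three questions is yes.

\begin{maintheorem}\label{m1}
Every knot has only finitely many homogeneously adequate diagrams without nugatory crossings. A bound on their numbers of crossings can be computed from any diagram of the knot.
\end{maintheorem}

\begin{maintheorem}\label{m2}
There is an algorithm that lists these diagrams. In particular, it is decidable whether a knot has a homogeneously adequate diagram.
\end{maintheorem}

Our starting point is Moffatt's theorem \cite{Mo} that the ribbon graphs of link diagrams are obtained by $1$-summing plane graphs. Moffatt used it to find all of the diagrams that share a ribbon graph. Here the knot is fixed and the ribbon graph varies, but the strategy is the same: we solve a problem for plane graphs, and carry the solution through $1$-sums.

What we carry is a line field on the state surface, with the property that curves which become homotopic in the complement of the surface have matching winding numbers. We call such a line field \emph{balanced}. It extends over the regions between parallel sheets of the surface in a triangulation. Any closed normal summand of the surface therefore has a line field, and so has Euler characteristic zero. This answers (Q1). A second argument, which also passes through $1$-sums, bounds the paths of degree two vertices in the ribbon graph, and answers (Q2).

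Several of our tools come from elsewhere. The passage from $1$-sums to Murasugi sums is in \cite{Cr,Oz}, and cutting along the summing sphere goes back to Gabai \cite{Ga}. Product regions in the complements of checkerboard and state surfaces were related to cycles of length two in \cite{La04,FKP}; Subsection~\ref{ss.steps} gives a version of that analysis in the language of Stallings' immersions \cite{Sta}. Winding numbers are used as in \cite{Chi}. The $I$-bundle of Section~\ref{s.normal}, and the least weight argument applied to it, follow \cite{FO,La09}. The new ingredients are the balanced line field, its use with normal surfaces, and the bound on paths.

Section~\ref{s.prelim} sets up the objects that we study. Section~\ref{s.plane} treats plane graphs, and Section~\ref{s.sums} treats $1$-sums. In Section~\ref{s.normal} we apply the line field to normal surfaces, and in Section~\ref{s.answers} we answer (Q1)--(Q3).

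\section{Ribbon graphs and state surfaces}\label{s.prelim}

Sections~\ref{s.prelim}--\ref{s.sums} apply to links as well as to knots. Diagrams lie in $S^2$, are connected, and are considered up to isotopy of $S^2$. A diagram is \emph{reduced} if it has no nugatory crossings.

\subsection{The graph and the surface of a state}

A \emph{state} $\sigma$ of a diagram $D$ assigns an $A$- or $B$-splicing to each crossing. Its ribbon graph $G$ has a vertex for each circle of the spliced diagram and an edge for each crossing, signed by the type of splicing \cite{Da}. The \emph{state surface} $F$ consists of disjoint discs below $S^2$ bounded by the circles, together with a half-twisted band at each crossing. The handedness of a band is given by the sign of its edge, and $F$ deformation retracts to the underlying graph of $G$. We identify each vertex $v$ with its disc. An arc in which a band meets $\partial v$ is an \emph{end}, and the arcs of $\partial v$ between consecutive ends are \emph{corners}.

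\begin{definition}
Suppose that $D$ is reduced and has at least one crossing, that $G$ has no loops, and that the edges in each block of $G$ have the same sign. Then $F$ is a \emph{homogeneous surface}. If $G$ has only one block, $F$ is a \emph{block surface}.
\end{definition}

\subsection{Separability}

A ribbon graph is a \emph{$1$-sum} of two ribbon subgraphs if it is their union and they meet in a single vertex. The ribbon graph of any state is a partial dual of a plane graph \cite{Chm}, and every partial dual of a plane graph can be written as a sequence of $1$-sums of plane ribbon graphs \cite{Mo}. We use this in the following form (compare \cite{Cr,Oz}).

\begin{proposition}\label{p.sep}
Let $F$ be a homogeneous surface with ribbon graph $G$.
\begin{enumerate}
\item Each block of $G$ is a plane graph with at least two edges, and its faces are bounded by cycles.
\item If $G$ has more than one block, then there are a vertex $v$ and a disc $\Delta$, with $\Delta\cap F=\partial\Delta=\partial v$, such that the sphere $v\cup\Delta$ cuts $F$ into a block surface $F_1$ and a homogeneous surface $F_2$ with $F_1\cap F_2=v$.
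\end{enumerate}
\end{proposition}

\begin{proof}
A block lies in one $1$-summand, so it is plane. A bridge of $G$ would be a nugatory crossing. This gives (1).

For (2), take a block $H$ containing just one cut vertex $v$. Let $\Delta_0\subset S^2$ be the disc bounded by $\partial v$ that contains $H$. The part of $F$ attached to this side of $\partial v$ can be placed in a thin neighbourhood of $\Delta_0$, so that the part belonging to $H$ and the remainder lie over disjoint subsets of $\Delta_0$. Push the former towards $v$, and let $\Delta$ be a copy of $\Delta_0$ lying between the two.
\end{proof}

\subsection{Cutting along a state surface}

Let $F$ be a homogeneous surface with boundary $K$, and let $M=M(F)$ be $S^3$ cut open along $F$. This is a handlebody. Its oriented boundary contains a copy of $K$, and cutting $\partial M$ along $K$ gives a double cover $\Phi$ of $F$. The covering involution $\iota$ reverses the orientation of $\Phi$. We also regard $\Phi$ as the frontier of a regular neighbourhood $N$ of $F$ in the exterior $E$ of $K$, so that $E=M\cup_\Phi N$.

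\begin{lemma}\label{l.ess}
The surface $\Phi$ is $\pi_1$-injective and $\partial$-incompressible in $E$. No loop in $\partial M$ that crosses $K$ exactly once is null-homotopic in $M$.
\end{lemma}

\begin{proof}
The first statement is the main theorem of \cite{Oz}. Suppose that such a loop is null-homotopic. By $\pi_1$-injectivity, the two boundary curves of $\Phi$ that it joins are freely homotopic in $\Phi$. Then $F$ is a M\"obius band and $G$ is a cycle of odd length $n\geq3$. So $M$ is a solid torus, and every null-homotopic loop in $\partial M$ has intersection number with $K$ divisible by $n$, a contradiction.
\end{proof}

A \emph{chord} is an embedded arc in a lift of a vertex to $\Phi$, joining two distinct points of its boundary. We consider paths in $\Phi$ that are closed, or have their endpoints in corners. Such a path is \emph{reduced} if it consists alternately of chords and of arcs running the length of lifted bands, and no chord joins an end to itself. Every essential loop, and every path with distinct endpoints in corners, is homotopic to a reduced path. Every essential simple closed curve is isotopic to one. In the universal cover of $\Phi$, a reduced path never meets an end twice.

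A \emph{$k$-gon} is a loop in $\partial M$ that is null-homotopic in $M$, crosses $K$ at $k$ distinct points, all in corners, and whose \emph{sides} between these points are reduced. (When $k=0$ we ask that the loop be reduced.) By Lemma~\ref{l.ess}, $k$-gons exist only for $k\geq 2$.

A path in $M$ or $N$ with endpoints in $\Phi$ is \emph{essential} if it is not homotopic there, relative to its endpoints, into $\Phi$.

\begin{definition}
Two reduced paths $a$ and $b$ form a \emph{matched pair} if either
\begin{enumerate}
\item they are the sides of a $2$-gon, directed so as to start at the same point of $K$; or
\item they are closed, and there is a free homotopy from $a$ to $b$ in $M$ in which a point traces out an essential path.
\end{enumerate}
\end{definition}

\subsection{Line fields}

All line fields are non-singular. We take a line field $\eta$ on $F$ to run lengthwise along each band, which can always be arranged by a homotopy, and we lift it to $\Phi$. Chords are drawn to meet the boundary of a vertex at right angles. The \emph{winding number} $w(a)$ of an immersed path $a$ in $\Phi$ is the total angle through which its tangent turns relative to $\eta$. For a reduced path this is the sum of the winding numbers of its chords. Reversing $a$ changes the sign of $w(a)$, and so does applying $\iota$.

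\begin{definition}
The line field $\eta$ is \emph{balanced} if $w(a)+w(b)=0$ for every matched pair $a,b$.
\end{definition}

\section{Plane graphs}\label{s.plane}

Let $H$ be a block, drawn in $S^2$. Its block surface consists of the vertex discs, which we now place in $S^2$, and bands of one handedness. Write $v^+$ and $v^-$ for the upper and lower lifts of a vertex $v$. Direct the boundary of each face so that the face is on the left. Reflecting in $S^2$ if necessary, we may assume the following. If an edge $e$ runs from $x$ to $u$ along a face $f$, then one lift $(e,f)$ of its band passes through $f$ from $x^-$ to $u^+$. The other lift comes from the other face containing $e$.

For distinct $p,q\in\partial v$, let $\theta_v(p,q)$ be the angle through which the outward normal of $v$ turns, relative to $\eta$, as we travel anticlockwise from $p$ to $q$. A full circuit gives $2\pi$. There is no turning along an end, so we may use edges in place of $p$ and $q$. We write $\theta(\kappa)$ for the angle along a corner $\kappa$. With a suitable orientation convention, a chord in $v^\pm$ from $p$ to $q$ has winding number
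\begin{equation}\label{e.chord}
\pm\bigl(\theta_v(p,q)-\pi\bigr).
\end{equation}

\subsection{Choosing the line field}

Suppose that two faces $f$ and $f'$ have exactly $m\geq3$ common vertices $u_1,\ldots,u_m$, in this cyclic order along $f$. They occur in the opposite order along $f'$. Arcs from a point of $f$ to a point of $f'$ through the $u_i$ divide $H$ into $m$ connected subgraphs, which we call \emph{units}. The $i$th unit meets the rest of $H$ only in $u_i$ and $u_{i+1}$. Every face other than $f$ and $f'$ has its boundary in one unit.

Choose a \emph{representative} in each class of parallel edges. If $m\geq4$ and each $u_i$ is adjacent to $u_{i+1}$, we call the cycle of representatives through $u_1,\ldots,u_m$ a \emph{necklace}. Non-consecutive vertices of a necklace lie in no common unit, so they are not adjacent.

\begin{definition}
A line field is \emph{adapted} to $H$ if the lifts of all cycles of length two in $H$, and of all necklaces of even length, have winding number zero.
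\end{definition}

By \eqref{e.chord}, the first condition says that if distinct edges $e$ and $g$ both join $u$ to $v$, then
\begin{equation}\label{e.par}
\theta_u(e,g)=\theta_v(g,e).
\end{equation}

\begin{lemma}\label{l.adapted}
Every homogeneous surface has a line field that is adapted to each of its blocks.
\end{lemma}

\begin{proof}
We first show that in any non-empty family of necklaces of $H$, some member has an edge that lies in no other. For a necklace $Z$ with an edge $g$, let $U(Z,g)$ be the unit containing $g$. Choose $Z$ in the family, and $g$, so that $U(Z,g)$ has as few vertices as possible. Suppose that another member $Z'$ contains $g$. If $Z'$ left $U(Z,g)$, it would pass through every vertex of $Z$. Since non-consecutive vertices of $Z'$ are not adjacent, we would have $Z'=Z$. Thus $Z'\subseteq U(Z,g)$. Let $g'$ be an edge of $Z'$ disjoint from $g$. Then $U(Z',g')$ is connected, meets $U(Z,g)$, and avoids the endpoints of $g$. It is therefore a smaller unit, which is a contradiction.

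We can now order the necklaces of even length so that each has an edge lying in none of its predecessors. Continue the list with the cycles formed by each edge that is not a representative together with its representative. Adding a half turn to the line field along a band changes by $\pm\pi$ the winding number of a cycle that uses the band, and does not affect the other cycles. So we can make the winding numbers in the list zero one at a time. This gives \eqref{e.par} when $g$ is a representative, and the general case follows by subtracting angles. Different blocks have no bands in common and can be treated independently.
\end{proof}

\subsection{Pairs of paths}\label{ss.steps}

For a block surface, $M$ consists of an upper and a lower ball glued along the faces of $H$. It retracts to a graph $\Theta$ with two vertices $+$ and $-$, and one edge for each face. The surface $\Phi$ retracts to a graph $\widetilde H$ with vertices $v^\pm$ and edges $(e,f)$. The inclusion of $\Phi$ in $M$ becomes the map $\widetilde H\to\Theta$ given by $v^\pm\mapsto\pm$ and $(e,f)\mapsto f$. This map is locally injective, because a face meets a vertex at most once. So it sends reduced paths to reduced paths.

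Suppose that two reduced paths in $\widetilde H$ have the same image in $\Theta$. We allow them to start and finish at midpoints of edges. If they are ever at the same point at the same time, they are equal. Otherwise they consist of a sequence of \emph{steps}, in each of which they traverse edges (or half-edges) $(e,f)$ and $(e',f)$ with $e\neq e'$. Consecutive steps lie in different faces. A step is \emph{close} if $e$ and $e'$ are consecutive along $f$, and \emph{distant} otherwise.

\begin{lemma}\label{l.steps}
Suppose that a distant step in a face $f$ has both a predecessor and a successor. Then these are distant, and they lie in the same face $f'$. Each of the two edges of the step joins consecutive common vertices of $f$ and $f'$.
\end{lemma}

\begin{proof}
Let the edges run from $x$ to $u$ and from $y$ to $v$, so that $x,u,y,v$ are distinct and in this order along $f$. One neighbouring step lies in a face $f'\neq f$ containing $u$ and $v$. The other lies in a face $f''\neq f$ containing $x$ and $y$. A simple closed curve through $f,u,f',v$ separates $x$ from $y$, and so $f''=f'$. The four vertices are therefore common to $f$ and $f'$, and the pairs $u,v$ and $x,y$ interlace along $f'$. Neither pair is consecutive along $f'$, so both neighbouring steps are distant.
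\end{proof}

Thus either all of the steps other than the first and last are close, or all of the steps are distant and alternate between two faces.

To treat $k$-gons we adjust their sides. Let $\kappa$ be the corner of a face $f$ at a vertex $v$, and let $e^{\mathrm{in}}$ and $e^{\mathrm{out}}$ be the edges entering and leaving $v$ along $f$. A loop that crosses $K$ in $\kappa$ passes through $f$. If a side $a$ has an endpoint in $\kappa$ on $v^+$, extend it to the midpoint of $(e^{\mathrm{in}},f)$. If the endpoint is on $v^-$, extend it to the midpoint of $(e^{\mathrm{out}},f)$. Do this at both endpoints, cancel any backtracking, and call the resulting path $a^*$. The images in $\Theta$ of the adjusted sides of a $k$-gon join up to form a null-homotopic loop.

\subsection{Adapted line fields are balanced}

\begin{proposition}\label{p.block}
An adapted line field on a block surface is balanced. Moreover, if one side of a $2$-gon is a single chord, then the other side contains no chord between two ends in the same lifted vertex.
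\end{proposition}

\begin{proof}
A close step has a corner $\kappa$ between its two edges. (If its face has length two there are two such corners, with equal angles by \eqref{e.par}.) We claim that the two chords lying between consecutive close steps, with corners $\kappa_1$ and $\kappa_2$ in this order, have total winding number
\begin{equation}\label{e.tel}
\theta(\kappa_2)-\theta(\kappa_1).
\end{equation}

Suppose first that the chords lie in $u^+$ and $v^+$. In the $i$th step one edge, $g_i$, joins $u$ to $v$. The other is the anticlockwise neighbour of $g_i$ at one of $u$ and $v$, across the corner $\kappa_i$. If $g_1\neq g_2$, then \eqref{e.chord} gives the total
\[
\theta_u(g_1,g_2)+\theta_v(g_1,g_2)-\theta(\kappa_1)+\theta(\kappa_2)-2\pi ,
\]
and the first two terms sum to $2\pi$ by \eqref{e.par}. If $g_1=g_2$, then $\kappa_1$ and $\kappa_2$ are at different vertices, and the total is $(2\pi-\theta(\kappa_1))+\theta(\kappa_2)-2\pi$. For chords in $u^-$ and $v^-$ the neighbours are clockwise, which reverses the sign of the answer, and \eqref{e.chord} reverses it again. This proves \eqref{e.tel}.

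\emph{Closed matched pairs.} The images of $a$ and $b$ in $\Theta$ are reduced and freely homotopic. So we may parametrize them to be equal, with the homotopy tracing out null-homotopic loops in $\Theta$. The pair is matched, so $a$ and $b$ are never at the same point at the same time. If all of the steps are close, summing \eqref{e.tel} gives $w(a)+w(b)=0$.

Otherwise the steps alternate between two faces $f$ and $f'$, following the direction of one and opposing that of the other. By Lemma~\ref{l.steps}, each of $a$ and $b$ travels round the common vertices of $f$ and $f'$ in a constant direction. These vertices therefore form a necklace $Z$. Replacing an edge of $a$ by its representative changes the winding numbers of the two adjacent chords by opposite amounts, by \eqref{e.chord} and \eqref{e.par}. So $w(a)$ is a multiple of the winding number of a component of the preimage of $Z$ in $\Phi$. If $Z$ has even length, this is zero since the line field is adapted. If $Z$ has odd length, it is zero since $\iota$ preserves the directed preimage. Thus $w(a)=0$, and likewise $w(b)=0$.

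\emph{$2$-gons.} Let $a$ and $b$ run from a point $z$ in a corner $\kappa$ at $v$ to a point in a corner $\kappa'$, with $a$ starting in $v^+$. The paths $a^*$ and $b^*$ have the same image in $\Theta$.

Suppose that they are not constant. Their first and last steps are close, so all of their steps are, and $w(a^*)+w(b^*)=\theta(\kappa')-\theta(\kappa)$. Put $\alpha=\theta_v(e^{\mathrm{out}},z)$ and $\beta=\theta_v(z,e^{\mathrm{in}})$, so that $\alpha+\beta=\theta(\kappa)$. Exactly one of the two initial extensions backtracks. If it is that of $b$, then by \eqref{e.chord} the start of $b$ contributes $\alpha-\pi$ more than that of $b^*$, and the start of $a$ contributes $\beta$ more than that of $a^*$. If it is that of $a$, the excesses are $\beta-\pi$ for $a$ and $\alpha$ for $b$. In both cases the total is $\theta(\kappa)-\pi$. Reversing the paths shows that the excess at the finish is $-(\theta(\kappa')-\pi)$. Hence $w(a)+w(b)=0$.

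If $a^*$ and $b^*$ are constant, there are two possibilities. Either $a$ is a chord with both endpoints in $\kappa$ and $b=\iota a$; or $a$ and $b$ traverse the two edges of a face of length two, and $w(a)+w(b)=\theta(\kappa)-\theta(\kappa')$. In both cases the sum is zero.

Finally, let $a$ be a single chord, say in $v^+$. If $\kappa=\kappa'$ then $b$ lies in $v^-$. Otherwise $b^*$ visits just one vertex $y^+$, where $y\neq v$, and $b$ visits $v^-,y^+,v^-$. This proves the last statement.
\end{proof}

\subsection{Long paths}

A \emph{chain} is a path with at least two edges whose internal vertices have degree two. A loop $\gamma$ in $\partial M$ projects to $F$, and so determines an integral $1$-cycle in the graph. We say that $\gamma$ \emph{uses} an edge if the coefficient of that edge is non-zero.

\begin{proposition}\label{p.chain}
If a $k$-gon of a block surface uses an edge in a chain with $n$ edges, then $n\leq 6k^2+k$.
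\end{proposition}

\begin{proof}
Let $f$ and $f'$ be the faces on the two sides of the chain, with common vertices $u_1,\ldots,u_m$. Then $m>n$. Define a $1$-cochain $\omega$ on $H$ whose restriction to the $i$th unit is the coboundary of the indicator function of $u_{i+1}$. Its value on a directed edge lies in $\{0,\pm1\}$ and depends only on the endpoints, so we write it as $\omega(x,u)$. A $1$-cycle has the same net flow through every unit. Our $k$-gon $\gamma$ therefore satisfies $|\omega(\gamma)|\geq m$.

We claim that $|\omega(p)-\omega(p')|\leq6$ whenever $p$ and $p'$ are reduced paths in $\widetilde H$ with the same image in $\Theta$. Assume that $p\neq p'$. The first and last steps contribute at most $4$, and we discard them. For a close step from the pair $x,y$ to the pair $u,v$ we have $u=y$ or $v=x$, and so
\[
\omega(x,u)-\omega(y,v)=\omega(x,y)-\omega(u,v).
\]
A sequence of close steps therefore contributes at most $2$. Now suppose that the steps are distant, and apply Lemma~\ref{l.steps}. If they alternate between $f$ and $f'$, then $\omega$ takes the same value on the two edges of each step. If another face is involved, then both paths lie in one unit, and each has $|\omega|\leq1$. The claim follows.

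Lift the images of the adjusted sides of $\gamma$ to a closed path in the universal cover of $\Theta$. They span a finite tree, which their endpoints and its branch points divide into fewer than $2k$ segments. Each side traverses each segment at most once, and each segment is traversed equally often in the two directions. So the adjusted sides are partitioned into at most $k^2$ pairs of subpaths with opposite images. Adjusting a side changes $\omega$ by at most $1$. Thus $|\omega(\gamma)|\leq 6k^2+k$.
\end{proof}

\section{Passing to $1$-sums}\label{s.sums}

In this section we extend Propositions~\ref{p.block} and~\ref{p.chain} to all homogeneous surfaces.

\begin{theorem}\label{t.bal}
Every homogeneous surface has a balanced line field.
\end{theorem}

\begin{theorem}\label{t.chain}
If a $k$-gon of a homogeneous surface uses an edge in a chain with $n$ edges, then $n\leq6k^2+k$.
\end{theorem}

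Both proofs are by induction on the number of blocks, and use the following construction.

\subsection{Cutting a homotopy}

Let $F_1$, $F_2$, $v$ and $\Delta$ be as in Proposition~\ref{p.sep}, and write $M_i$, $\Phi_i$ and $K_i$ for the objects associated with $F_i$. The disc $\Delta$ cuts $M$ into copies of $M_1$ and $M_2$. In $M_i$ it plays the role of a lift of $v$, and these two lifts lie on opposite sides of $v$.

Let $R$ be a disc or an annulus, mapped to $M$ so as to fill a $k$-gon or to give the homotopy of a closed matched pair. In the second case put $k=0$. Make the map transverse to $\Delta$, with $\partial R$ meeting $\partial\Delta$ at distinct points. By Lemma~\ref{l.ess}, every circle in the preimage of $\Delta$ bounds a disc in $R$. We remove such circles by redefining the map on these discs. The preimage is then a set of $s$ arcs, which we call \emph{seams} and map to chords. They cut $R$ into \emph{pieces}, each mapped to $M_1$ or $M_2$. A seam in an annulus is \emph{spanning} if it joins the two boundary curves. A seam is \emph{trivial} if its endpoints lie on the same end.

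At each endpoint of a seam, two pieces meet.
\begin{itemize}
\item If the endpoint is on an end of $F_1$, then only the piece in $M_2$ crosses its link $K_2$ there.
\item If it is on an end of $F_2$, then only the piece in $M_1$ crosses $K_1$ there.
\item If it is in a corner of $F$, then $\partial R$ crosses $K$ there, and both pieces cross their links.
\end{itemize}
The pieces therefore have $k+2s$ crossings in total.

\begin{lemma}\label{l.cut}
Suppose that no seam is trivial. If $R$ is a disc, then every piece is bounded by a $j$-gon with $2\leq j\leq k$. If $R$ is an annulus, then every disc piece is bounded by a $2$-gon, and an annular piece has no crossings.
\end{lemma}

\begin{proof}
The sides of the pieces are reduced, so each disc piece has at least two crossings. There are $s+1$ disc pieces if $R$ is a disc, and $s$ if $R$ is an annulus. Compare this with the total $k+2s$.
\end{proof}

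\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t.bal}]
We show that a line field adapted to each block, as given by Lemma~\ref{l.adapted}, is balanced. Proposition~\ref{p.block} starts the induction, and we assume that the restrictions to $F_1$ and $F_2$ are balanced. Let $R$ come from a matched pair $a,b$.

No seam is trivial. A trivial spanning seam is homotopic into $\Phi$, contrary to the definition of a matched pair. Any other trivial seam cuts off a disc with at most one crossing of $K$. One crossing is excluded by Lemma~\ref{l.ess}. If there is none then, by $\pi_1$-injectivity, a reduced path meets an end twice in the universal cover of $\Phi$, which is impossible. So Lemma~\ref{l.cut} applies.

Every piece now gives a matched pair for $F_1$ or $F_2$. This needs checking only for an annular piece. If the paths across it were inessential in $M_i$, then its two boundary curves, being reduced, would run through the same sequence of bands. Some path across it would then join two points of one lifted band and be homotopic into that band. These points lie on $a$ and $b$, contradicting the assumption that $a$ and $b$ are matched.

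Orient $R$, and direct the boundary of each piece accordingly. In each piece, label one of the two sides (or boundary curves) $+1$ and the other $-1$. By induction, the winding numbers of a piece, weighted by these labels, sum to zero. A seam has the same winding number in its two pieces, since it is traversed in opposite directions on opposite sides of $v$. Suppose that we can choose the labels so that
\begin{equation}\label{e.label}
\text{each seam has opposite labels in its two pieces,}
\end{equation}
and so that $a$ is labelled $+1$ throughout and $b$ is labelled $-1$. Then the seams cancel when we sum over the pieces. Since $\partial R$ traverses $a$ and $b$ in opposite senses, we obtain $w(a)+w(b)=0$.

It remains to choose the labels. By the list above, \eqref{e.label} holds for a seam if and only if, at either one of its endpoints, the label along $\partial R$ changes precisely when $\partial R$ crosses $K$. If there is no spanning seam, then the pieces are arranged in a tree and we can achieve \eqref{e.label}. The labels are then constant along $a$ and along $b$. They are opposite, because of a crossing of $K$ if $R$ is a disc, and because of the annular piece otherwise.

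Now suppose that there are spanning seams. A non-spanning seam cuts off a disc containing, say, $r$ pieces and $r-1$ further seams. These pieces have $2r$ crossings, so they receive both of the crossings at its endpoints. A piece lying between two spanning seams therefore receives its two crossings from them.

We claim that it receives one from each. If not, some spanning seam has both endpoints on ends of the same $F_i$. The piece in $M_1$ adjacent to it then has one spanning seam with both endpoints on ends of $F_2$, and one with both endpoints on ends of $F_1$. The first is an entire side of a $2$-gon. The second is a chord of the other side, joining two ends in the same lift $\Delta$. Since $F_1$ is a block surface, this contradicts Proposition~\ref{p.block}.

So each piece between spanning seams has one side that runs along $a$, and one that runs along $b$. Label these $+1$ and $-1$. Then \eqref{e.label} holds for the spanning seams, and the labelling extends over the trees of pieces that remain.
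\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.chain}]
Proposition~\ref{p.chain} starts the induction. The graph has no bridges, so the chain lies in one block, and hence in one $F_i$. Let $e$ be the edge in question, and choose a $k$-gon using $e$ with $k$ as small as possible. A trivial seam would split it into two null-homotopic loops in $\partial M$ with $k$ crossings between them. As in the previous proof, each has at least two crossings. One of them uses $e$, and reducing its sides contradicts the choice of $k$. So no seam is trivial. The coefficient of $e$ is the sum of its coefficients in the boundaries of the pieces in $M_i$. By Lemma~\ref{l.cut}, some $j$-gon of $F_i$ with $j\leq k$ uses $e$, and the result follows by induction.
\end{proof}

\section{Line fields and normal surfaces}\label{s.normal}

From now on $K$ is a non-trivial knot with exterior $E$.

\begin{theorem}\label{t.bound}
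There are numbers $b(K)$ and $k(K)$, computable from a diagram of $K$, such that every homogeneous surface $F$ with boundary $K$ has the following properties.
\begin{enumerate}
\item $b_1(F)\leq b(K)$.
\item $M(F)$ has a complete system of meridian discs, each of whose boundaries crosses $K$ at most $k(K)$ times.
\end{enumerate}
\end{theorem}

The proof is at the end of the section. We use the following results of Jaco and Sedgwick \cite{JS}. One can construct a triangulation of $E$ with just one vertex in $\partial E$. In it, essential normal curves in $\partial E$ are determined by their slopes, and the slopes of the boundaries of normal surfaces lie in a finite computable set.

Fix such a triangulation. The \emph{weight} $|P|$ of a surface $P$ is the number of points in which it meets the edges. Isotope $\Phi$ to have least weight. By Lemma~\ref{l.ess} we may take it to be normal. Since $\partial\Phi$ consists of two parallel curves, it belongs to a finite computable list that does not depend on $F$.

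\subsection{The regions between parallel sheets}

A \emph{gap} is the closed region between two adjacent discs of $\Phi$ of the same type in a tetrahedron, two adjacent arcs of the same type in a triangle, or two adjacent points on an edge, provided that this region is disjoint from $\partial E$. Let $L$ be a regular neighbourhood of the union of the gaps, taken in $E$ cut along $\Phi$. As in \cite{FO,La09}, $L$ is an $I$-bundle over a compact surface. Its horizontal boundary lies in the interior of $\Phi$, and its vertical boundary consists of annuli of weight zero.

Let $L_0$ be a component of $L$, let $P$ be a component of its horizontal boundary, and let $\tau$ exchange the endpoints of each fibre. We allow $\tau P=P$. Every gap contains a segment of an edge, so $|P|=|\tau P|>0$. Since $L_0$ lies in $M$ or in $N$, the map $\tau$ reverses the orientation of $\Phi$. By $\pi_1$-injectivity, $\tau$ sends inessential curves to inessential curves. An inessential boundary curve of $P$ bounds a unique disc in $\Phi$. We call the curve \emph{outer} if this disc contains $P$, and \emph{inner} otherwise.

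\begin{lemma}\label{l.gaps}
The map $\tau$ sends inner curves to inner curves. Either $P$ lies in a disc in $\Phi$, or the fibres of $L_0$ are essential.
\end{lemma}

\begin{proof}
Let $\gamma$ be an inessential boundary curve, let $A$ be the vertical annulus containing it, and let $D$ and $D'$ be the discs in $\Phi$ bounded by $\gamma$ and $\tau\gamma$. We first show that $|D|=|D'|$. By symmetry, assume that $D'$ does not contain $\gamma$. Pushing $A\cup D'$ off $\Phi$ gives a disc of weight $|D'|$ with boundary $\gamma$. This is parallel to $D$, as $E$ is irreducible, and so $|D|\leq|D'|$. The reverse inequality follows in the same way if $D$ and $D'$ are disjoint, and is clear if $D'\subset D$.

Suppose that $\gamma$ is inner and $\tau\gamma$ is outer. Then $\tau P$ lies in a disc, and hence so does $P$. Let $\gamma_1$ be the outer curve of $P$. Then $\tau\gamma_1$ is inner. If $D_1$ and $D_1'$ are the discs bounded by $\gamma_1$ and $\tau\gamma_1$, we obtain the contradiction
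\[
|D_1|>|D|=|D'|>|D_1'|=|D_1|.
\]

Now suppose that $P$ does not lie in a disc and that the fibres are inessential. For each essential boundary curve $\gamma$, the vertical annulus is incompressible and is homotopic into $\Phi$ relative to its boundary. By \cite[Section 5]{Wa}, it is parallel to an annulus in $\Phi$ bounded by $\gamma$ and $\tau\gamma$. This annulus has weight zero, since $\Phi$ has least weight, so it contains neither $P$ nor $\tau P$. Every other boundary curve is inner. The union of $P$ and $\tau P$ with these annuli and the inner discs is then a closed subsurface of $\Phi$. But $\Phi$ has no closed component.
\end{proof}

\begin{lemma}\label{l.euler}
If $S$ is a closed normal surface, all of whose disc types occur in $\Phi$, then $\chi(S)=0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a balanced line field, lifted to $\Phi$. We claim that
\begin{equation}\label{e.tau}
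w(\tau\gamma)=-w(\gamma)
\end{equation}
for every directed simple closed curve $\gamma$ in $P$. If $\gamma$ is inessential, it bounds a disc in the union of $P$ with its inner discs. By Lemma~\ref{l.gaps}, $\tau$ extends over this disc, reversing orientation, and \eqref{e.tau} follows. If $\gamma$ is essential, then so are the fibres of $L_0$. When $L_0\subset M$, the curves $\gamma$ and $\tau\gamma$ are isotopic to a matched pair, and \eqref{e.tau} holds because $\eta$ is balanced. When $L_0$ lies in $N$, which is an $I$-bundle over $F$, the curve $\tau\gamma$ is isotopic to $\iota\gamma$, and again \eqref{e.tau} holds.

Since $\tau$ reverses orientation, \eqref{e.tau} says that $\eta$ and $\tau_*\eta$ give the same winding numbers to simple closed curves in the horizontal boundary of $L_0$. So $\tau_*\eta$ is obtained by rotating $\eta$ through a real-valued function $h$, measured in a $\tau$-invariant metric. We may take $h\circ\tau=h$. If $\tau P\neq P$ this is a matter of choice. If $\tau P=P$, then $h-h\circ\tau$ is constant and changes sign under $\tau$, so it is zero. Rotating $\eta$ through $h/2$ now gives a $\tau$-invariant line field. It follows that $\eta$ extends over $L_0$ as a line field in a plane field transverse to the fibres.

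Thicken $\Phi$ and add $L$. The result is a fibred neighbourhood of the branched surface obtained from $\Phi$ by collapsing the gaps, and we have constructed a line field on it transverse to the fibres. The disc types of $S$ do not meet $\partial E$, so this branched surface carries $S$. Projecting along the fibres gives a line field on $S$, and therefore $\chi(S)=0$.
\end{proof}

\subsection{Bounding the surface and its complement}

\begin{proof}[Proof of Theorem~\ref{t.bound}]
Fix one of the possibilities for $\partial\Phi$. Consider the non-negative integer solutions of the matching equations with this boundary, ordered coordinatewise. There are finitely many minimal solutions, and they can be computed from the fundamental solutions. The coordinate vector of $\Phi$ is the sum of a minimal solution and a non-negative solution with empty boundary. The latter represents a closed normal surface (possibly empty) whose disc types occur in $\Phi$. Euler characteristic is linear in normal coordinates, so by Lemma~\ref{l.euler}, $\chi(\Phi)$ is its value on the minimal solution. As $\chi(\Phi)=2-2b_1(F)$, this proves (1).

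When we cut the simplices along $\Phi$, the number of resulting cells that are not gaps is bounded in terms of the triangulation and $\partial\Phi$. So the closure of $M\setminus L$ has a cell structure of bounded size, in which the vertical boundary of $L\cap M$ and the annulus $M\cap\partial E$ are subcomplexes. The core of this annulus is the copy of $K$ in $\partial M$. The base of $L\cap M$ has no closed components and a bounded number of boundary curves, and by (1) its Euler characteristic is bounded. There are finitely many such $I$-bundles, and finitely many ways, up to isotopy, to glue along each annulus.

Thus the pair $(M,K)$ belongs, up to homeomorphism, to a finite computable list. For each handlebody in the list, find a complete system of meridian discs; this can be done algorithmically \cite{JT}. Let $k(K)$ be the largest number of times that the boundary of one of these discs crosses the marked curve. This proves (2).
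\end{proof}

\section{The answers to (Q1)--(Q3)}\label{s.answers}

By Ozawa's theorem \cite{Oz}, a reduced homogeneously adequate diagram of the unknot has no crossings. So we continue to assume that $K$ is non-trivial.

\medskip
\noindent\underline{Question (Q1):} This is answered by Theorem~\ref{t.bound}(1).

\medskip
\noindent\underline{Question (Q2):} The following bound proves Main Theorem~\ref{m1}.

\begin{theorem}\label{t.main}
Let $b=b(K)$ and $k=k(K)$. A reduced homogeneously adequate diagram of $K$ has at most $3b\,(6k^2+k+1)$ crossings.
\end{theorem}

\begin{proof}
Let $G$ and $F$ be the ribbon graph and the homogeneous surface of the diagram. The boundaries of the discs in Theorem~\ref{t.bound}(2) generate $H_1(F)$, because attaching these discs to a neighbourhood of $F$ gives the complement of a ball in $S^3$. Every edge of $G$ lies on a cycle, so it is used by one of these boundaries. After sliding its crossings along $K$ into corners and reducing its sides, this boundary is a $j$-gon with $j\leq k$. By Theorem~\ref{t.chain}, no chain of $G$ has more than $6k^2+k$ edges.

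The graph $G$ is connected, has minimum degree at least two, and has first Betti number at most $b$. It is therefore a subdivision of a graph with at most $3b$ edges. Each of these edges, which may be a loop, is divided into at most $6k^2+k+1$ edges of $G$. The edges of $G$ are the crossings of the diagram.
\end{proof}

\noindent\underline{Question (Q3):} Given a diagram of $K$, compute the bound in Theorem~\ref{t.main}. List the knot diagrams with at most that many crossings, and keep those that are reduced and homogeneously adequate. Then use the algorithm for knot equivalence of Haken, Hemion and Matveev \cite{Ma} to select those that represent $K$. This proves Main Theorem~\ref{m2}.

\begin{remark}
The assumption that $K$ is a knot is used in Section~\ref{s.normal} to restrict $\partial\Phi$ to a finite list. We have not treated links with several components, although Theorems~\ref{t.bal} and~\ref{t.chain} hold for them. Our bound comes from normal surface theory and is very large. We do not know whether it can be replaced by a linear function of the crossing number of $K$.
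\end{remark}

\end{document}
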